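\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dbcat}[1]{\mathbf{D}^{\mathrm{b}}(\operatorname{mod} #1)}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\dsing}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Qdc}{Q_1^{dc}}

\title[Gentle Gorenstein algebras by d\'evissage]{Singularity categories of gentle Gorenstein algebras by d\'evissage}
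\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gnedin, Iyengar and Krause determined the singularity category of a gentle Gorenstein algebra, together with the action of the dualising bimodule on it. We give a short proof of their theorem that uses only multiplication of paths and basic homological algebra. The periodic arrow ideals admit so few morphisms that their direct sums form a triangulated subcategory, and a filtration of the regular module shows that this subcategory contains everything.
\end{abstract}

\maketitle

\section{Introduction}

The singularity category of a noetherian ring, due to Buchweitz~\cite{Buchweitz} and Orlov~\cite{Orlov}, is its bounded derived category modulo the perfect complexes. Kalck~\cite{Kalck} computed it for finite dimensional gentle algebras. The paper~\cite{GIK} of Gnedin, Iyengar and Krause culminates in the corresponding result for gentle Gorenstein algebras, which are completed gentle algebras that are finite and free over a power series ring. By \cite[Theorem~10.13]{GIK}, the indecomposable objects are the left ideals generated by the arrows on cycles with full relations. The only morphisms among them are scalar endomorphisms, the shift rotates each cycle, and the dualising bimodule fixes each of them. The purpose of this note is to give a simpler proof of that theorem.

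The earlier arguments known to us all begin by decomposing some class of modules or complexes into indecomposables. In \cite{GIK} these are the lattices. A computation of the dualising bimodule yields their almost-split sequences, and a theorem of Wiedemann shows that no lattice has been missed. The proof then appeals to the Gorenstein property, to Buchweitz's equivalence, and to Serre duality. As is pointed out there, one can also start from the classification of complexes in \cite{Bennett-Tennenhaus} or \cite{Burban--Drozd}. Kalck uses the classification of string and band modules. A more economical method is to decompose only the high syzygies, and then to identify the singularity category with the stabilisation of the stable module category. For monomial algebras the decomposition is a theorem of Zimmermann-Huisgen~\cite{ZH}; see Chen~\cite{Chen:2018}. For B\"ackstr\"om orders, which include the gentle Gorenstein algebras, it comes from a hereditary overorder; see Wei~\cite{Wei} and the account in \cite[Section~5]{Chen:2025}.

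Our observation is that no decomposition theorem is needed. If the morphisms between arrow ideals are computed first, one sees that direct sums of arrow ideals are closed under cones in the singularity category. It then suffices to \emph{filter} a module by quotients of arrow ideals and simple modules, and every finitely generated module inherits such a filtration from a free module. Overorders, stabilisation, Auslander--Reiten theory and the Gorenstein property play no role. The assertion about the dualising bimodule comes from the multiplication map $\alpha A\times A\alpha\to\alpha A\alpha$, and Serre duality for these algebras becomes a consequence.

Section~\ref{se:arrows} provides the filtration and Section~\ref{se:morphisms} computes the morphisms. The theorem is stated and proved in Section~\ref{se:singularity} (Theorem~\ref{th:main}). Section~\ref{se:bimodule} is a supplement, not used in that proof, containing a short derivation of the description of the dualising bimodule in \cite[Theorem~9.7]{GIK}.

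\section{Arrow ideals}
\label{se:arrows}

Let $k$ be a field and $(Q,I)$ a \emph{gentle quiver}. Thus $Q=(Q_0,Q_1,s,t)$ is a finite quiver with at most two arrows starting, and at most two ending, at each vertex, and $I\subseteq kQ$ is an ideal generated by paths of length two. Moreover, among the paths $\beta\alpha$ of length two that lie in $I$, each of the arrows $\alpha,\beta$ determines the other, and the same is true among those that do not lie in $I$. Paths are read from right to left, so $\alpha$ is the first arrow of $\beta\alpha$.

\begin{chunk}
For a path $\beta\alpha$ of length two we write $\beta=\varrho(\alpha)$ if $\beta\alpha\in I$, and $\beta=\sigma(\alpha)$ otherwise. This defines injective partial maps $\varrho$ and $\sigma$ from $Q_1$ to itself. As $Q_1$ is finite, the sequence $\alpha,\varrho(\alpha),\varrho^2(\alpha),\dots$ either breaks off or returns to $\alpha$. In the second case $\alpha$ lies on a \emph{differential cycle}. The set $\Qdc$ of such arrows is permuted by $\varrho$.

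Let $A$ be the completion of $kQ/I$ at the ideal generated by the arrows. From now on a \emph{path} means a path that is not in $I$. The elements of $A$ are the \emph{series} in these paths, that is, their possibly infinite linear combinations. The series in the paths of positive length form an ideal $J$, and the elements of $k^\times+J$ are units. Set
\[
P_i\coloneqq Ae_i\,,\qquad S_i\coloneqq P_i/Je_i\,,\qquad L_\alpha\coloneqq A\alpha
\qquad\text{for $i\in Q_0$ and $\alpha\in Q_1$.}
\]
Each $S_i$ is one dimensional. The \emph{arrow ideal} $L_\alpha$ consists of the series in the paths with first arrow $\alpha$, so that
\begin{equation}
\label{eq:radical}
Je_i=\bigoplus_{s(\alpha)=i}L_\alpha\,.
\end{equation}
When $\varrho(\alpha)$ is not defined we put $L_{\varrho(\alpha)}\coloneqq0$.
\end{chunk}

The following facts are familiar from the finite dimensional case; compare \cite[Section~4]{Kalck} and \cite[Lemma~4.1]{Chen:2018}.

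\begin{lemma}
\label{le:arrows}
For each arrow $\alpha$ there is an exact sequence
\begin{equation}
\label{eq:syzygy}
0\lra L_{\varrho(\alpha)}\lra P_{t(\alpha)}\xrightarrow{\ \cdot\alpha\ }L_\alpha\lra0\,,
\end{equation}
and every nonzero submodule of $L_\alpha$ is isomorphic to an arrow ideal.
\end{lemma}

\begin{proof}
Let $p$ be a path with last arrow $\beta$. Right multiplication by $p$ kills those paths in $P_{t(\beta)}$ whose first arrow is $\varrho(\beta)$, and sends the others to distinct paths. Hence $Ap\cong P_{t(\beta)}/L_{\varrho(\beta)}$. This gives \eqref{eq:syzygy}, and also $Ap\cong L_\beta$.

Let $U\subseteq L_\alpha$ be a nonzero submodule. Choose a path $p$ of least length that occurs in some element $x$ of $U$. Any path with first arrow $\alpha$ has the form $\sigma^n(\alpha)\cdots\sigma(\alpha)\alpha$, so it is a left multiple of the shorter ones. Therefore $U\subseteq Ap$, and $x=up$ with $u\in k^\times+J$. Since $u$ is a unit, $U=Ap$.
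\end{proof}

In particular the arrow ideals are noetherian, so $A$ is left noetherian by \eqref{eq:radical}. By symmetry it is right noetherian. We write $\dbcat A$ for the bounded derived category of finitely generated left $A$-modules. Subcategories are assumed to be full and closed under isomorphisms.

The next result takes the place of a classification. It is analogous to the use of prime filtrations to find generators over a commutative ring, as in \cite{Schoutens}.

\begin{proposition}
\label{pr:generation}
If a triangulated subcategory $\mathcal T$ of $\dbcat A$ contains all $P_i$ and all $L_\alpha$, then $\mathcal T=\dbcat A$.
\end{proposition}

\begin{proof}
The subcategory $\mathcal T$ contains each $S_i$, by \eqref{eq:radical}, and each quotient of an arrow ideal, by Lemma~\ref{le:arrows}. Again by \eqref{eq:radical}, the module $A^n$ has a finite filtration with factors of the form $S_i$ and $L_\alpha$. A quotient of $A^n$ is filtered by quotients of these, so it belongs to $\mathcal T$. Thus $\mathcal T$ contains all finitely generated modules, and hence all bounded complexes of them.
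\end{proof}

\section{Morphisms in the singularity category}
\label{se:morphisms}

The \emph{singularity category} $\dsing(A)$ is the Verdier quotient of $\dbcat A$ by the perfect complexes, which form the thick subcategory generated by $A$. We use two standard properties of this quotient; see \cite[Chapter~3]{Krause}. Every morphism in it is a fraction $fg^{-1}$, where $f$ and $g$ are morphisms in $\dbcat A$ and $g$ has a perfect cone. A morphism in $\dbcat A$ becomes zero precisely when it factors through a perfect complex.

\begin{chunk}
\label{ch:H}
For $\alpha\in\Qdc$ and an $A$-module $N$ set
\[
H_\alpha(N)\coloneqq\{x\in e_{t(\alpha)}N\mid\varrho(\alpha)x=0\}\big/\alpha N\,.
\]
By \eqref{eq:syzygy}, evaluation at $\alpha$ identifies $\Hom_A(L_\alpha,N)$ with the numerator. The denominator corresponds to the maps that extend to $P_{s(\alpha)}$. Hence the sequence \eqref{eq:syzygy} for the arrow $\varrho^{-1}(\alpha)$ yields
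\begin{equation}
\label{eq:ext}
H_\alpha(N)\cong\Ext^1_A(L_{\varrho^{-1}(\alpha)},N)\,.
\end{equation}
\end{chunk}

Path computations like the one below appear in \cite[Section~4]{Chen:2018}.

\begin{lemma}
\label{le:H}
For $\alpha\in\Qdc$ and $\beta\in Q_1$ one has
\[
\dim_kH_\alpha(L_\beta)=\delta_{\alpha\beta}\,,\qquad H_\alpha(A)=0\,,\qquad
\Ext^n_A(L_\alpha,A)=0\quad\text{for $n\ge1$.}
\]
\end{lemma}

\begin{proof}
Let $N$ be $L_\beta$ or $A$. The numerator of $H_\alpha(N)$ consists of the series in the paths $\alpha q$ that lie in $N$, and the denominator of the series in those for which $q$ itself lies in $N$. These conditions differ only when $N=L_\alpha$ and $q$ has length zero. This proves the first two claims. By \eqref{eq:ext}, the second gives $\Ext^1_A(L_\gamma,A)=0$ for all $\gamma\in\Qdc$, and the third follows by dimension shifting along \eqref{eq:syzygy}.
\end{proof}

The next statement is an instance of Buchweitz's description of morphisms in the singularity category as Tate cohomology~\cite{Buchweitz}. We include the standard argument, which does not require the ring to be Gorenstein.

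\begin{lemma}
\label{le:hom}
For $\alpha\in\Qdc$ and any finitely generated $A$-module $N$ there is a $k$-linear isomorphism $\Hom_{\dsing(A)}(L_\alpha,N)\cong H_\alpha(N)$.
\end{lemma}

\begin{proof}
Set $X_n\coloneqq\Sigma^{-n}L_{\varrho^{-n}(\alpha)}$. The sequences \eqref{eq:syzygy} give morphisms
\[
\cdots\lra X_2\lra X_1\lra X_0=L_\alpha
\]
in $\Db\coloneqq\dbcat A$ with perfect cones. By \eqref{eq:ext} and dimension shifting, they induce isomorphisms $H_\alpha(N)\cong\Hom_{\Db}(X_1,N)\cong\Hom_{\Db}(X_2,N)\cong\cdots$. It thus suffices to show that the canonical map
\[
\varinjlim_n\Hom_{\Db}(X_n,N)\lra\Hom_{\dsing(A)}(L_\alpha,N)
\]
is bijective. For each perfect complex $C$ one has $\Hom_{\Db}(X_n,C)=0$ for $n\gg0$, since this holds for each shift of $A$ by Lemma~\ref{le:H}. So if $g\colon Y\to L_\alpha$ has a perfect cone, then $X_n\to L_\alpha$ factors through $g$ for $n\gg0$; this gives surjectivity. If a morphism $X_m\to N$ factors through a perfect complex, then its composition with $X_n\to X_m$ is zero for $n\gg0$; this gives injectivity.
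\end{proof}

\section{Gentle Gorenstein algebras and their singularity categories}
\label{se:singularity}

We now assume that $Q$ has no isolated vertices and that $\sigma$ is defined on every arrow, so that it permutes $Q_1$. This is the setting of \cite[Sections~9 and~10]{GIK}, where $A$ is called a \emph{gentle Gorenstein algebra}.

\begin{chunk}
\label{ch:base}
Let $\ell_\alpha$ be the size of the $\sigma$-orbit of an arrow $\alpha$. The path $c_\alpha$ of length $\ell_\alpha$ with first arrow $\alpha$ is called an \emph{admissible cycle}. Multiplication by $c\coloneqq\sum_{\alpha\in Q_1}c_\alpha$, on either side, prolongs a path of positive length by one full turn around its cycle. Thus $c$ is central and $A$ is an algebra over $R\coloneqq k\llbracket c\rrbracket$.

Each of the $R$-modules $A\alpha$ and $\alpha A$ is free, with a basis given by its paths of lengths $1,\dots,\ell_\alpha$. Multiplication by $c$ embeds $A$ into $J=\bigoplus_\alpha L_\alpha$, so $A$ is also finite and free over $R$. Its \emph{dualising bimodule} is $\omega_{A/R}\coloneqq\Hom_R(A,R)$.
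\end{chunk}

\begin{lemma}
\label{le:nakayama}
For $\alpha\in\Qdc$ the complex $\omega_{A/R}\lotimes_AL_\alpha$ is isomorphic to $L_\alpha$ in the derived category of $A$.
\end{lemma}

\begin{proof}
Let $F$ be a resolution of $L_\alpha$ by finitely generated projective modules. By \ref{ch:H} and Lemma~\ref{le:H}, there is an exact sequence of right $A$-modules
\[
0\lra\alpha A\lra\Hom_A(F_0,A)\lra\Hom_A(F_1,A)\lra\cdots\,.
\]
It splits over $R$, because submodules of free $R$-modules are free. Hence the complex $\omega_{A/R}\otimes_AF\cong\Hom_R(\Hom_A(F,A),R)$ is a resolution of $\Hom_R(\alpha A,R)$.

To identify this module, consider the multiplication map
\[
\alpha A\times A\alpha\lra\alpha A\alpha=R\cdot c\alpha\cong R\,.
\]
The paths in $\alpha A\alpha$ are the $c^n\alpha$ with $n\ge1$, of length $n\ell_\alpha+1$. So the product of the basis paths of lengths $i,j\in\{1,\dots,\ell_\alpha\}$ equals $c\alpha$ if $i+j=\ell_\alpha+1$, and is zero otherwise. The pairing is therefore perfect. By associativity, the resulting bijection $L_\alpha\to\Hom_R(\alpha A,R)$ is $A$-linear.
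\end{proof}

We can now prove \cite[Theorem~10.13]{GIK}.

\begin{theorem}
\label{th:main}
Let $A$ be a gentle Gorenstein algebra.
\begin{enumerate}
\item\label{it:objects}
The assignment $\alpha\mapsto L_\alpha$ is a bijection from $\Qdc$ to the set of isomorphism classes of indecomposable objects of $\dsing(A)$. Every object is a finite direct sum of these.
\item\label{it:maps}
One has $\dim_k\Hom_{\dsing(A)}(L_\alpha,L_\beta)=\delta_{\alpha\beta}$ for all $\alpha,\beta\in\Qdc$.
\item\label{it:functors}
For each $\alpha\in\Qdc$ one has, in $\dsing(A)$,
\[
\omega_{A/R}\lotimes_AL_\alpha\cong L_\alpha
\qquad\text{and}\qquad
\Sigma^{-1}L_\alpha\cong L_{\varrho(\alpha)}\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part \eqref{it:maps} follows from Lemmas~\ref{le:H} and~\ref{le:hom}, and part \eqref{it:functors} from Lemma~\ref{le:nakayama} and the sequence \eqref{eq:syzygy}.

\eqref{it:objects} Let $\mathcal C\subseteq\dsing(A)$ be the subcategory of finite direct sums of the $L_\alpha$ with $\alpha\in\Qdc$. It is stable under $\Sigma$ and $\Sigma^{-1}$, because $\varrho$ permutes $\Qdc$. By \eqref{it:maps}, a morphism in $\mathcal C$ is a family of matrices over $k$, one for each $\alpha$. Row and column operations turn it into a direct sum of morphisms of the form
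\[
L_\alpha\xrightarrow{\ 1\ }L_\alpha\,,\qquad L_\alpha\lra0\,,\qquad 0\lra L_\alpha\,.
\]
Its cone thus lies in $\mathcal C$, and so $\mathcal C$ is a triangulated subcategory.

For $\alpha\notin\Qdc$ the sequences \eqref{eq:syzygy} splice to a finite projective resolution of $L_\alpha$. Such an $L_\alpha$ is zero in $\dsing(A)$, as is each $P_i$. Proposition~\ref{pr:generation} therefore applies to the preimage of $\mathcal C$ in $\dbcat A$, and gives $\mathcal C=\dsing(A)$. Finally, \eqref{it:maps} shows that the $L_\alpha$ with $\alpha\in\Qdc$ are indecomposable and pairwise non-isomorphic.
\end{proof}

\begin{remark}
The hypotheses of this section were used only for the assertion about $\omega_{A/R}$. The rest of the theorem has been proved for every gentle quiver. When $kQ/I$ is finite dimensional it equals $A$, and one recovers Kalck's description~\cite{Kalck} of the objects, the morphisms and the shift in its singularity category.
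\end{remark}

\subsection*{Multiplicities and duality}
Theorem~\ref{th:main} and Lemma~\ref{le:hom} together show how a given module decomposes.

\begin{corollary}
\label{co:multiplicities}
For each finitely generated $A$-module $N$ one has
\[
N\cong\bigoplus_{\alpha\in\Qdc}L_\alpha^{\dim_kH_\alpha(N)}\qquad\text{in $\dsing(A)$.}
\]
In particular, $N$ is perfect if and only if $H_\alpha(N)=0$ for all $\alpha\in\Qdc$.\qed
\end{corollary}

\begin{example}
The node $A=k\llbracket x,y\rrbracket/(xy)$ is given by two loops, which $\sigma$ fixes and $\varrho$ interchanges. The multiplicity of $Ax$ in a module $N$ is the dimension of the homology of $N\xrightarrow{x}N\xrightarrow{y}N$. For instance, $k\cong Ax\oplus Ay$ in $\dsing(A)$.
\end{example}

The gentle case of Buchweitz's duality theorem, see \cite[Theorem~7.8]{GIK}, is an input to the proof in \cite{GIK}. Here it is a corollary. We write $(-)^\vee$ for Matlis duality over $R$.

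\begin{corollary}
The bimodule $\omega_{A/R}$ is perfect on both sides. The $k$-linear functor that $\omega_{A/R}\lotimes_A-$ induces on $\dsing(A)$ is isomorphic to the identity, and there are natural isomorphisms
\[
\Hom_{\dsing(A)}(M,N)^\vee\cong\Hom_{\dsing(A)}(N,\omega_{A/R}\lotimes_AM)\,.
\]
\end{corollary}

\begin{proof}
Adjunction and \eqref{eq:ext} give $H_\alpha(\omega_{A/R})\cong\Ext^1_R(L_{\varrho^{-1}(\alpha)},R)=0$ for $\alpha\in\Qdc$. Hence $\omega_{A/R}$ is perfect on the left, by Corollary~\ref{co:multiplicities}, and on the right, by passing to the opposite quiver. Thus $\omega_{A/R}\lotimes_A-$ preserves both $\dbcat A$ and the perfect complexes, and descends to $\dsing(A)$.

By Theorem~\ref{th:main}, the $k$-linear category $\dsing(A)$ is equivalent to that of finite dimensional vector spaces graded by the set $\Qdc$. A $k$-linear endofunctor of this category that fixes each simple object up to isomorphism is isomorphic to the identity. The ring $R$ acts on the morphism spaces through $k$, so their Matlis duals are their $k$-duals. The pairing $(f,g)\mapsto\operatorname{trace}(gf)$ now gives the last assertion.
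\end{proof}

\section{The dualising bimodule}
\label{se:bimodule}

We keep the hypotheses of Section~\ref{se:singularity}. The whole bimodule $\omega_{A/R}$ can be obtained from a single linear form. This is the method used by Gnedin~\cite{Gnedin} when two arrows start at every vertex. It works in general once the form is defined on a suitable ideal.

\begin{chunk}
A vertex is \emph{$2$-regular} if two arrows start there. Choose signs $\varepsilon_\alpha\in\{\pm1\}$ for $\alpha\in Q_1$ such that distinct arrows with the same source have opposite signs. Let $\nu$ be the continuous $k$-algebra automorphism of $A$ with $\nu(e_i)=e_i$ and $\nu(\alpha)=\varepsilon_{\sigma(\alpha)}\varepsilon_\alpha\alpha$. Let $A^\circ$ be the ideal spanned by $J$ and the $e_i$ with $i$ $2$-regular. Twisting its right action by $\nu$ gives a bimodule $A^\circ_\nu$. Define a continuous $k$-linear map $\lambda\colon A^\circ\to R$ by
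\[
\lambda(c_\alpha^n)\coloneqq\varepsilon_\alpha c^{n-1}\qquad\text{for $\alpha\in Q_1$ and $n\ge1$,}
\]
and $\lambda(p)\coloneqq0$ for all other paths $p$ in $A^\circ$. One has $\lambda(cp)=c\lambda(p)$ for each path $p$ of positive length, and $\lambda(ce_i)=0$ for $2$-regular $i$ by the choice of signs. Thus $\lambda$ is $R$-linear.
\end{chunk}

\begin{proposition}
The map $\vartheta\colon A^\circ_\nu\to\omega_{A/R}$ defined by $\vartheta(x)(a)\coloneqq\lambda(ax)$ is an isomorphism of $A$-bimodules.
\end{proposition}

\begin{proof}
The map is left $A$-linear by construction. It is right $A$-linear provided that $\lambda(ax)=\lambda(x\nu(a))$ for $a\in A$ and $x\in A^\circ$. It suffices to check this when $x$ is a path and $a$ is some $e_i$ or an arrow. The first case holds because $\lambda$ vanishes on non-cyclic paths. For an arrow $\alpha$ and $n\ge1$ one has $\alpha x=c_{\sigma(\alpha)}^n$ if and only if $x\alpha=c_\alpha^n$. Both $\lambda(\alpha x)$ and $\lambda(x\nu(\alpha))$ then equal $\varepsilon_{\sigma(\alpha)}c^{n-1}$, and both are zero if there is no such $n$.

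Choose an admissible cycle $c_i$ at each vertex $i$. Call a path with first arrow $\alpha$ \emph{short} if its length is less than $\ell_\alpha$. The $R$-modules $A$ and $A^\circ$ have bases
\begin{align*}
\mathcal B&\coloneqq\{\text{short paths}\}\cup\{e_i\mid i\in Q_0\}\cup\{c_i\mid i\text{ is $2$-regular}\}\,,\\
\mathcal B^\circ&\coloneqq\{\text{short paths}\}\cup\{c_i\mid i\in Q_0\}\cup\{e_i\mid i\text{ is $2$-regular}\}\,.
\end{align*}
Indeed, the short paths freely generate the series in those paths that are neither trivial nor powers of admissible cycles. The series in the remaining paths at a $2$-regular vertex form a ring $k\llbracket x,y\rrbracket/(xy)$, on which $c$ acts as $x+y$ and which has $R$-basis $1,x$. At any other vertex $i$ they form $Re_i$, which meets $A^\circ$ in $Rc_i$.

For $p\in\mathcal B$ and $q\in\mathcal B^\circ$ the residue of $\lambda(pq)$ modulo $c$ is $\pm1$ if $pq$ is an admissible cycle, and zero otherwise. This condition matches $\mathcal B$ bijectively with $\mathcal B^\circ$: it pairs $e_i$ with $c_i$, and $c_i$ with $e_i$, and a short path with its complement in an admissible cycle. Modulo $c$, the matrix of $\vartheta$ is thus a signed permutation matrix. As $R$ is local, $\vartheta$ is invertible.
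\end{proof}

\begin{thebibliography}{99}

\bibitem{Bennett-Tennenhaus}
R.~Bennett-Tennenhaus, Functorial filtrations for semiperfect generalisations of gentle algebras, Ph.D. thesis, University of Leeds, 2017.

\bibitem{Buchweitz}
R.-O.~Buchweitz, {\it Maximal Cohen--Macaulay modules and Tate cohomology}, Mathematical Surveys and Monographs, 262, Amer. Math. Soc., 2021.

\bibitem{Burban--Drozd}
I.~Burban and Yu.~A.~Drozd, Derived categories of nodal algebras, J. Algebra {\bf 272} (2004), no.~1, 46--94.

\bibitem{Chen:2018}
X.-W.~Chen, The singularity category of a quadratic monomial algebra, Q. J. Math. {\bf 69} (2018), 1015--1033; \texttt{arXiv:1502.02094}.

\bibitem{Chen:2025}
X.-W.~Chen, The singularity category via the stabilization, preprint 2025, \texttt{arXiv:2511.15387}.

\bibitem{Gnedin}
W.~Gnedin, Calabi-Yau properties of ribbon graph orders, preprint 2019, \texttt{arXiv:1908.08895}.

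\bibitem{GIK}
W.~Gnedin, S.~B.~Iyengar, and H.~Krause, A class of Gorenstein algebras and their dualities, arXiv preprint, March 2023.

\bibitem{Kalck}
M.~Kalck, Singularity categories of gentle algebras, Bull. Lond. Math. Soc. {\bf 47} (2015), no.~1, 65--74.

\bibitem{Krause}
H.~Krause, {\it Homological theory of representations}, Cambridge Studies in Advanced Mathematics, 195, Cambridge University Press, Cambridge, 2022.

\bibitem{Orlov}
D.~O.~Orlov, Triangulated categories of singularities and D-branes in Landau-Ginzburg models, Proc. Steklov Inst. Math. {\bf 246} (2004), 227--248.

\bibitem{Schoutens}
H.~Schoutens, Projective dimension and the singular locus, Comm. Algebra {\bf 31} (2003), 217--239.

\bibitem{Wei}
H.~Wei, Singularity categories of B\"ackstr\"om orders, preprint 2025, \texttt{arXiv:2505.11220}.

\bibitem{ZH}
B.~Zimmermann-Huisgen, Predicting syzygies over monomial relations algebras, Manuscripta Math. {\bf 70} (1991), 157--182.

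\end{thebibliography}

\end{document}
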